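\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[text={6.45in,8.95in}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newenvironment{reminder}[1]{\smallskip
  \noindent {\bf Reminder of #1.  }\em}{\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def \eps {{\varepsilon}}
\def \AC {{\sf AC}}
\def \CC {{\sf CC}}
\def \F {{\mathbb F}}
\def \MOD {\text{MOD}}

\title{Simpler CC0 Circuits for Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Why are three layers of modular gates enough to compute MAJORITY in subexponential size? Chapman and Williams proved that for every $\eps>0$ there is a modulus $m$ for which all symmetric functions have depth-$3$ $\MOD_m$ circuits of size $\exp(O(n^{\eps}))$. Their circuit cuts the input into blocks, enumerates the possible weights of the blocks, verifies each weight digit by digit, and then removes two layers of AND gates with a linearization lemma.

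We give a half-page proof with the same modulus, the same three layers, and the same size bound. It needs no blocks and no linearization lemma. The circuit comes from one identity, in which each prime factor of $m$, including the one at the output gate, tests the weight of the whole input with a single binomial coefficient.
\end{abstract}

\section{Introduction}

A $\MOD_m$ gate reports whether $m$ divides the sum of its inputs, and $\CC^0$ circuits are constant-depth circuits of such gates with $m$ fixed. We are interested in how cheaply they compute \emph{symmetric} functions, those determined by the number of ones in the input.

In neighboring models the cost is high. MAJORITY needs depth-$d$ $\AC^0$ circuits of size $\exp(\Omega(n^{1/(d-1)}))$~\cite{Has86}, and Lecomte and Ramakrishnan~\cite{LR26} recently matched this bound for all symmetric functions. If $\MOD_p$ gates for one prime $p$ are added, size $\exp(\Omega(n^{1/(2d)}))$ is still needed~\cite{Raz87,Smo87}. Depth-two $\MOD_p\circ\MOD_m$ circuits need exponential size even for AND~\cite{BST90}.\footnote{Layers are listed from the output gate down to the inputs.} Chapman and Williams showed that with enough primes, a third layer of modular gates gets below all of these bounds.

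\begin{theorem}[{\cite[Theorem~1.1]{CW22}}]\label{thm:main}
Let $0<\eps\le1$, let $r=\lfloor1/\eps\rfloor+1$, and let $m=p_1\cdots p_r$ be the product of the first $r$ primes. Each symmetric function of $n$ bits has a $\MOD_{p_1}\circ\MOD_{p_2\cdots p_r}\circ\MOD_{p_1}$ circuit, and hence a depth-$3$ $\MOD_m$ circuit, of size $\exp(O(n^{\eps}))$. Moreover, $m\le(1/\eps)^{2/\eps}$ whenever $\eps\le0.45$.
\end{theorem}

The bound on $m$ is printed in~\cite{CW22} with no restriction on $\eps$, but it has to be read for small $\eps$. For $\eps\ge0.6$ we have $(1/\eps)^{2/\eps}<6$, which leaves no room for two distinct primes. For every $\eps$, the modulus above is the one their proof uses, so it satisfies the inequality in exactly the cases where theirs does.

\paragraph{A Shorter Proof.} We obtain Theorem~\ref{thm:main} from the following sharper form, which is the depth-$3$ case of the size-depth tradeoff in~\cite{CW22}. (We do not revisit larger depths.)

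\begin{theorem}\label{thm:sharp}
Fix distinct primes $p_1,\ldots,p_r$ with $r\ge2$. Each symmetric function of $n$ bits has a $\MOD_{p_1}\circ\MOD_{p_2\cdots p_r}\circ\MOD_{p_1}$ circuit of size $\exp(O(n^{1/r}\log n))$.
\end{theorem}

The difficulty is to get something out of all $r$ primes. Following Barrington, Beigel, and Rudich~\cite{BBR94}, a polynomial of degree about $D$ modulo $p_2\cdots p_r$ can test the weight of $D^{r-1}$ bits. Using only these tests gives the exponent $1/(r-1)$, which is too weak for Theorem~\ref{thm:main}: at $\eps=1/3$ it would call for $m\ge2310$, while the theorem allows $729$. Chapman and Williams gain the last factor of $D$ by divide and conquer. They split the input into $D$ blocks and let the output gate run over all vectors of block weights. Each vector is checked by an AND of $D$ modular gates, and this AND must then be rewritten as a sum of modular gates.

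We instead use $p_1$ in the same way as the other primes. It supplies one more congruence on the total weight, expressed as a sum of monomials modulo $p_1$, and the output gate can form this sum. What remains is to multiply each monomial $\mu$ by the test of the other primes without adding a layer. If that test is written as $E\equiv1\pmod M$, with $M=p_2\cdots p_r$, then because $\mu$ is either $0$ or $1$,
\[
\mu\cdot[\,E\equiv1\ (\mathrm{mod}\ M)\,]\;=\;[\,\mu E\equiv1\ (\mathrm{mod}\ M)\,].
\]
The right side is again a single test on a low-degree polynomial. This line replaces the blocks, the enumeration, and the rewriting of the AND.

\paragraph{What Is Borrowed?} Combining binomial coefficients for several primes by Chinese remaindering is the idea of~\cite{BBR94}, developed further in~\cite{BGL06,Han06}. Turning the resulting polynomials into two layers of modular gates was done in~\cite{CW22} and, independently, by Idziak, Kawa{\l}ek, and Krzaczkowski~\cite{IKK22} in their circuits for AND. Summing mutually exclusive cases at the output gate is from~\cite{CW22}. That a $\MOD_p$ gate placed above $\MOD_m$ gates can count modulo $mp^j$ already figures in the work of Grolmusz and Tardos~\cite{GT00} on depth two. Our contribution is the way these pieces are joined, namely identity~\eqref{eq:key} below. All the lemmas we use are standard, and we include their proofs.

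\paragraph{Is There Slack Left?} Since our circuits use no partition of the input, they are \emph{symmetric circuits}: every permutation of the inputs extends to an automorphism. Pago~\cite[Theorem~1.1]{Pag26} proved that if $m$ is fixed and has $r\ge2$ distinct prime factors, then symmetric $\MOD_m$ circuits for AND, of any depth, have size $\exp(\Omega(n^{1/r}\log n))$. So among symmetric circuits, the bound of Theorem~\ref{thm:sharp} is optimal up to the constant in the exponent.

\section{Preliminaries}

\paragraph{Notation.} We write $|x|_1$ for the number of ones in a Boolean vector $x$, and $[A]$ for the $0/1$ truth value of a statement $A$. For a set $S$ of positions, let $x_S=\prod_{j\in S}x_j$. The elementary symmetric polynomial $e_k(x)=\sum_{|S|=k}x_S$ takes the value $\binom{|x|_1}{k}$ on Boolean vectors.

A $\MOD_m$ gate outputs $1$ exactly when its input sum is divisible by $m$; in particular, a gate with no inputs outputs $1$. As in~\cite{CW22}, parallel wires and constant inputs are allowed. If $k$ divides $m$, repeating each wire $m/k$ times turns a $\MOD_k$ gate into an equivalent $\MOD_m$ gate. Size counts both gates and wires. We assume $n\ge2$, and hidden constants may depend on the moduli of the gates.

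\paragraph{Tools.} We need two facts. The first is a special case of Lucas' theorem.

\begin{lemma}\label{lem:binom}
If $Q$ is a power of a prime $p$ and $w\ge0$ is an integer, then
\[
\binom{w}{Q-1}\equiv[\,w\equiv-1\ (\mathrm{mod}\ Q)\,]\pmod p.
\]
\end{lemma}

\begin{proof}
Write $w=kQ+s$ with $0\le s<Q$. Over $\F_p$ we have $(1+z)^w=(1+z^Q)^k(1+z)^s$. The coefficient of $z^{Q-1}$ on the right is $\binom{s}{Q-1}$, which is $1$ if $s=Q-1$ and $0$ otherwise.
\end{proof}

The second is the usual change to $\pm1$ variables.

\begin{lemma}\label{lem:parity}
Fix an odd $M$. If $P(x_1,\ldots,x_n)$ is an integer polynomial of degree at most $d$, where $d\ge1$, then the Boolean function $[\,P(x)\equiv0\ (\mathrm{mod}\ M)\,]$ has a $\MOD_M\circ\MOD_2$ circuit of size $n^{O(d)}$.
\end{lemma}

\begin{proof}
Work modulo $M$, where $2$ is invertible, and substitute $x_j=(1-(-1)^{x_j})/2$. Then $P$ becomes a linear combination of the functions $(-1)^{\sum_{j\in U}x_j}$ with $|U|\le d$. Each of these equals $2H_U-H_\emptyset$, where $H_U$ is the $\MOD_2$ gate on the inputs in $U$. Hence $P\equiv\sum_{|U|\le d}a_UH_U$ for some $a_U\in\{0,\ldots,M-1\}$. Feed $a_U$ copies of each of these at most $(n+1)^d$ gates into a $\MOD_M$ gate.
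\end{proof}

\section{Depth-Three Circuits for Symmetric Functions}

We first treat the case $p_1=2$, which is all that Theorem~\ref{thm:main} requires.

\begin{reminder}{Theorem~\ref{thm:sharp}}
Fix distinct primes $p_1,\ldots,p_r$ with $r\ge2$. Each symmetric function of $n$ bits has a $\MOD_{p_1}\circ\MOD_{p_2\cdots p_r}\circ\MOD_{p_1}$ circuit of size $\exp(O(n^{1/r}\log n))$.
\end{reminder}

\begin{proof}[Proof for $p_1=2$]
Let $M=p_2\cdots p_r$. Let $Q_i$ be the least power of $p_i$ greater than $n^{1/r}$, and let $N=Q_1\cdots Q_r$. Then $Q_i\le p_in^{1/r}$ and $n<N=O(n)$.

Fix $T\in\{0,\ldots,n\}$, and let $y$ be the input $x$ followed by $N-1-T$ ones. Since $|y|_1+1=N+(|x|_1-T)$ and $|x|_1-T$ lies strictly between $-N$ and $N$,
\begin{equation}\label{eq:crt}
|x|_1=T\iff |y|_1\equiv-1\ (\mathrm{mod}\ Q_i)\ \text{ for all } i=1,\ldots,r.
\end{equation}
By the Chinese Remainder Theorem, applied to each coefficient, there is an integer polynomial $E(y)$ of degree less than $\max_iQ_i$ that is congruent to $e_{Q_i-1}(y)$ modulo $p_i$ for $i=2,\ldots,r$. By Lemma~\ref{lem:binom}, we have $E(y)\equiv1\pmod M$ exactly when the congruences in~\eqref{eq:crt} hold for $i=2,\ldots,r$.

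For each set $S$ of $Q_1-1$ positions of $y$, define
\[
G_{T,S}(x)=[\,y_S\,E(y)\equiv1\ (\mathrm{mod}\ M)\,].
\]
This test fails when $y_S=0$, so $G_{T,S}(x)=y_S\cdot[\,E(y)\equiv1\ (\mathrm{mod}\ M)\,]$. Summing over $S$ gives
\begin{equation}\label{eq:key}
\sum_SG_{T,S}(x)\;=\;\binom{|y|_1}{Q_1-1}\cdot[\,E(y)\equiv1\ (\mathrm{mod}\ M)\,]\;\equiv\;[\,|x|_1=T\,]\pmod{p_1},
\end{equation}
because, by Lemma~\ref{lem:binom}, the binomial coefficient tests the remaining congruence $i=1$ of~\eqref{eq:crt}.

Now let $f$ be symmetric. Feed into one $\MOD_{p_1}$ gate all the $G_{T,S}$ for which $f$ rejects the inputs of weight $T$. By~\eqref{eq:key}, their sum is $1-f(x)$ modulo $p_1$, so the gate outputs $f(x)$. As $y$ has length $O(n)$, there are $n^{O(n^{1/r})}$ pairs $(T,S)$. For each pair, $y_SE(y)-1$ is a polynomial in $x$ of degree at most $2\max_iQ_i=O(n^{1/r})$. So Lemma~\ref{lem:parity} gives a $\MOD_M\circ\MOD_{p_1}$ circuit of size $n^{O(n^{1/r})}$ for $G_{T,S}$.
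\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the above to the first $r$ primes. Since $1/r<\eps$, we have $n^{1/r}\log n=O(n^\eps)$. The numerical bound on $m$ is checked in Appendix~\ref{sec:modulus}.
\end{proof}

To see the symmetry claimed in the introduction, let a permutation $\pi$ of the inputs fix the padding positions. It sends $G_{T,S}$ to $G_{T,\pi(S)}$ and each bottom gate $H_U$ to $H_{\pi(U)}$. Wire multiplicities are preserved, because $E$ can be taken symmetric and the expansion in Lemma~\ref{lem:parity} commutes with permuting the variables.

\subsection{Other Primes at the Top and Bottom}

The assumption $p_1=2$ entered only through Lemma~\ref{lem:parity}. So the next lemma completes the proof of Theorem~\ref{thm:sharp} for arbitrary $p_1$. It is an easy case of linearization (see~\cite{CP19} and~\cite[Proposition~2.2]{CW22}), and is not needed for Theorem~\ref{thm:main}.

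\begin{lemma}
Lemma~\ref{lem:parity} holds with $\MOD_p$ gates in place of $\MOD_2$ gates, for any fixed prime $p$ and any fixed $M$ not divisible by $p$.
\end{lemma}

\begin{proof}
For a set $U$ of positions and $a\in\F_p^U$, let $\ell_a=\sum_{j\in U}a_j(1-x_j)\in\F_p$. Then, as integers,
\[
p^{|U|}\,x_U=\sum_{a\in\F_p^U}\big([\ell_a=0]-[\ell_a=1]\big).
\]
Indeed, if $x_U=1$ then every $\ell_a$ is $0$. Otherwise $a\mapsto\ell_a$ is a nonzero linear form, which takes the values $0$ and $1$ equally often. Each bracket is a $\MOD_p$ gate with $O(|U|+1)$ wires, and $p$ is invertible modulo $M$. Make $P$ multilinear and apply the identity to each monomial. This writes $P$, modulo $M$, as a linear combination of at most $2p^d(n+1)^d$ such gates, which we feed into a $\MOD_M$ gate as before.
\end{proof}

\section{Conclusion}

The exponent $1/r$ at depth three has a direct explanation: each of the $r$ primes tests the weight modulo a power of itself of order $n^{1/r}$, and the Chinese Remainder Theorem combines the answers. Can the factor $\log n$ in Theorem~\ref{thm:sharp} be removed for every $r$? Lecomte and Ramakrishnan~\cite{LR26} removed the analogous logarithmic factor for $\AC^0$. By Pago's lower bound, doing so here would require circuits that are not symmetric.

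\appendix

\section{The Size of the Modulus}\label{sec:modulus}

Let $u=1/\eps$, so that $r-1\le u<r$, and let $p_k$ be the $k$-th prime. We check that $m=p_1\cdots p_r\le u^{2u}$ for $\eps\le0.45$. Note that $u^{2u}$ is increasing for $u\ge1$.

If $1/3<\eps\le0.45$, then $r=3$ and $u>2.2$, so $m=30<2.2^{4.4}<u^{2u}$.

If $\eps\le1/3$, then $r\ge4$. Rosser and Schoenfeld~\cite{RS62} show that $p_k<k(\ln k+\ln\ln k)$ for all $k\ge6$, and in this range the right side is at most $k(k-2)$. Together with $p_5=11$, this gives $p_k\le(k-1)^2$ for all $k\ge5$. Since $p_1p_2p_3p_4=210\le3^6\le(r-1)^6$, we conclude that
\[
m\le(r-1)^6\cdot(r-1)^{2(r-4)}=(r-1)^{2(r-1)}\le u^{2u}.
\]

\end{document}
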